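# A short proof of the condensation theorem for preferential attachment trees with neighbourhood influence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fountoulakis and Iyer studied preferential attachment trees in which the fitness of a vertex depends on the weights of its children. They found the almost sure limits of the partition function, the edge distribution and the degree distribution, and proved a condensation phase transition. We give a short proof of all these limit theorems. Its only probabilistic input is the strong law for martingales with bounded increments, and its main step is summing a geometric series. The proof needs none of their structural assumptions on the fitness function, and it covers the critical case.

## 1. The model and the theorem

Let $(E,\mu)$ be a probability space. Let $h:E\to[0,\infty)$ and $g:E^2\to[0,\infty)$ be bounded and measurable, with $H:=\int h\,d\mu>0$.

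At time $0$ the tree is a single vertex $0$, whose weight $W_0$ has law $\mu$ conditioned on $h>0$. At time $n$, the *fitness* of a vertex $v$ and the *partition function* are
$$
f_n(v)=h(W_v)+\sum_{u\text{ child of }v}g(W_v,W_u),\qquad Z_n=\sum_{v=0}^n f_n(v).
$$
Vertex $n+1$ chooses $v$ as its parent with probability $f_n(v)/Z_n$, and receives an independent weight $W_{n+1}\sim\mu$. Let $X_n$ be the weight of the parent of vertex $n$. The *edge distribution* is
$$
\Xi_n=\frac1n\sum_{j=1}^n\delta_{X_j}.
$$

A *test function* is a deterministic bounded measurable function, and $\nu(\varphi)$ means $\int\varphi\,d\nu$. Put
$$
a(x)=\int g(x,y)\,\mu(dy),\qquad \rho(dx)=h(x)\,\mu(dx),\qquad \gamma=\operatorname*{ess\,sup}_{\rho}a .
$$
For $t>0$, with the conventions $1/0=\infty$ and $0\cdot\infty=0$, define
$$
\pi_t(dx)=\sum_{k\ge0}\frac{a(x)^k}{t^{k+1}}\,\rho(dx)=\frac{\rho(dx)}{(t-a(x))^+},\qquad m(t)=\pi_t(E).
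$$
The function $m$ is infinite on $(0,\gamma)$. On $(\gamma,\infty)$ it is finite, continuous and strictly decreasing to $0$. It satisfies $m(t)\ge H/t$, and it is right-continuous by monotone convergence. We may therefore define
$$
\lambda=\min\{t>0:m(t)\le1\},\qquad \pi=\pi_\lambda ,
$$
and we have
$$
a<\lambda\ \ \rho\text{-a.e.},\qquad m(t)<1\text{ for }t>\lambda,\qquad \lambda=\gamma\text{ if }m(\lambda)<1. \tag{1}
$$

Finally, for $x_0,x_1,\ldots\in E$ put
$$
S_i=h(x_0)+\sum_{j=1}^i g(x_0,x_j),\qquad Q_k=\prod_{i=0}^{k-1}\frac{S_i}{S_i+\lambda}\quad(Q_0=1).
$$
Let $\langle\cdot\rangle$ denote expectation when the $x_i$ are independent with law $\mu$.

**Theorem.** *Each of the following limits holds almost surely.*

**(i) Partition function.** $Z_n/n\to\lambda$.

**(ii) Edges.** *Let $\Phi$ be a test function on $E^2$. If $m(\lambda)<1$, assume that for some $\delta>0$ we have $\Phi(x,y)=0$ whenever $a(x)>\lambda-\delta$. Then*
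$$
\frac1n\sum_{j=1}^n\Phi(X_j,W_j)\longrightarrow(\pi\otimes\mu)(\Phi).
$$

**(iii) Degrees.** *For $k\ge0$ and measurable $B\subseteq E$, let $N_{\ge k}(B,n)$ count the vertices with weight in $B$ and at least $k$ children at time $n$. Then*
$$
N_{\ge k}(B,n)/n\longrightarrow\langle Q_k\,\mathbf 1_B(x_0)\rangle .
$$

If $m(\lambda)=1$, part (ii) gives $\Xi_n(A)\to\pi(A)$ for each measurable $A$. In all cases, taking $\Phi(x,y)=\mathbf 1\{a(x)\le\lambda-\delta\}$ gives
$$
\lim_{\delta\downarrow0}\ \lim_{n\to\infty}\Xi_n(a>\lambda-\delta)=1-m(\lambda). \tag{2}
$$
Thus *condensation* occurs exactly when $m(\lambda)<1$. In that case a fraction $1-m(\lambda)$ of the edges escapes towards the essential supremum of $a$.

## 2. Previous results and what is new

The model and the limit formulas are due to Fountoulakis and Iyer [FI]. They take $E=[0,w^*]$ and put $g^*=\int\sup_x g(x,y)\,\mu(dy)$, so that $g^*\ge\sup a\ge\gamma$. With $W\sim\mu$, their two sets of hypotheses are as follows.

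*Non-condensation regime:*

- **(C1)** $m(\lambda^*)=1$ for some $\lambda^*>g^*$.
- **(C2)** $g(x,y)$ is a continuous function of finitely many bounded measurable functions, each depending on $x$ alone or on $y$ alone.

*Condensation regime:*

- **(D1)** $m(g^*)<1$.
- **(D2)** Condition (C2) holds.
- **(D3)** Some $x^*\in\operatorname{supp}\mu$ satisfies $g(x^*,W)=\max_xg(x,W)$ almost surely.
- **(D4)** There are measurable $u_\varepsilon\ge0$, tending pointwise to $0$ as $\varepsilon\downarrow0$, such that for small $\varepsilon$ and every $x$ the event $\{g(x^*,W)-g(x,W)<u_\varepsilon(W)\}$ has probability $0$ or $1$. The set $\mathcal M_\varepsilon$ of those $x$ for which it has probability $1$ has positive measure.

Theirs is the only proof I know for this model. It discretises the weights and couples the tree with two families of finite Pólya urns. It then applies Janson's urn theorem [J], computes the leading eigenvectors, and removes the discretisation and a degree truncation. The condensation regime needs a further coupling with two auxiliary trees.

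Other proofs exist when $g(x,y)$ does not depend on $y$. For the Bianconi–Barabási model [BB], where $g(x,y)=h(x)=x$, Borgs, Chayes, Daskalakis and Roch [BCDR] introduced the urn method. Dereich, Mailler and Mörters [DMM] used Nerman's theorem on general branching processes together with a coupling. Iyer [I] used that approach for more general $h$ and $g(x)$.

The most elementary earlier argument I know is that of Dereich and Ortgiese [DO], for models of Bianconi–Barabási type. They assume a bound $\theta$ on the normalisation and apply stochastic approximation to each small interval of weights. They then pass to Riemann sums, obtain a new bound $T(\theta)$, and iterate $T$.

I borrow their idea that a bound on $Z_n/n$ bounds the edge distribution, which in turn bounds $Z_n/n$. Steps 2 and 4 below are counterparts of their two bootstrap inequalities.

**The new simplification** is to treat $\liminf\Xi_n(\varphi)$ and $\limsup\Xi_n(\varphi)$ as functionals of the test function $\varphi$. Cesàro averaging relates their values at $\varphi$ to their values at $a\varphi$, and iterating this relation produces the series defining $\pi_t$. (A similar expansion occurs in Kingman's deterministic selection–mutation model [K].) Three explicit choices of $\varphi$ then identify the limit. As a result, (i) and (ii) need no discretisation, urns, branching processes, couplings or stochastic approximation. The same device, with one elementary lemma, gives (iii).

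**The statement is also stronger.** Conditions (C2) and (D2)–(D4) are removed. The removal of (C2) was anticipated in [FI, Remark 1.4]. The theorem also covers the cases in which $m(\lambda)=1$ but $\lambda\le g^*$, including the critical case $m(\gamma)=1$. Section 5 recovers the statements of [FI] in their original form.

## 3. Proof of (i) and (ii)

Let $\mathcal F_n$ be the history of the weighted tree up to time $n$. We use the following standard fact.

**Martingale strong law.** *If $(Y_n)$ is adapted and its increments are bounded by a constant, then almost surely*
$$
Y_n=\sum_{j<n}\mathbb E[Y_{j+1}-Y_j\mid\mathcal F_j]+o(n).
$$

Indeed, if $d_j$ are the centred increments, then the martingale $\sum_j d_j/j$ is bounded in $L^2$. So it converges, and Kronecker's lemma applies.

All relations below hold almost surely for each fixed test function. Each argument uses only countably many test functions.

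### Step 1. Two geometric series

For a test function $\Phi$ on $E^2$, let $\bar\Phi(x)=\int\Phi(x,y)\,\mu(dy)$. The weight $W_j$ is independent of $(\mathcal F_{j-1},X_j)$, so the variables $\Phi(X_j,W_j)-\bar\Phi(X_j)$ are bounded martingale differences. Hence
$$
\frac1n\sum_{j=1}^n\Phi(X_j,W_j)=\Xi_n(\bar\Phi)+o(1). \tag{3}
$$
It therefore suffices to prove (ii) for functions of $x$ alone.

Taking $\Phi(x,y)=h(y)\varphi(y)+g(x,y)\varphi(x)$ in (3) gives
$$
\frac1n\sum_{v=0}^n f_n(v)\varphi(W_v)=\rho(\varphi)+\Xi_n(a\varphi)+o(1). \tag{4}
$$
Write $L(\varphi)=\liminf\Xi_n(\varphi)$ and $U(\varphi)=\limsup\Xi_n(\varphi)$. By (4) with $\varphi=1$,
$$
\alpha:=\liminf\frac{Z_n}n=H+L(a),\qquad \beta:=\limsup\frac{Z_n}n=H+U(a). \tag{5}
$$
These random variables satisfy $0<H\le\alpha\le\beta<\infty$.

By the attachment rule and (4),
$$
\mathbb E[\varphi(X_{n+1})\mid\mathcal F_n]=\frac{\rho(\varphi)+\Xi_n(a\varphi)+o(1)}{Z_n/n}.
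$$
By the martingale strong law, $\Xi_n(\varphi)$ is the Cesàro mean of this sequence, up to $o(1)$. Cesàro averaging cannot decrease a lower limit or increase an upper limit. So, for $\varphi\ge0$,
$$
L(\varphi)\ge\frac{\rho(\varphi)+L(a\varphi)}{\beta},\qquad U(\varphi)\le\frac{\rho(\varphi)+U(a\varphi)}{\alpha}.
$$

Apply these inequalities successively to $\varphi,a\varphi,a^2\varphi,\ldots$ In the first, the remainder after $k$ steps is $\beta^{-k}L(a^k\varphi)\ge0$. In the second, it is $\alpha^{-k}U(a^k\varphi)\le\sup_E\,(a/\alpha)^k\varphi$. Letting $k\to\infty$, we obtain for $\varphi\ge0$
$$
L(\varphi)\ge\pi_\beta(\varphi), \tag{6}
$$
$$
U(\varphi)\le\pi_\alpha(\varphi)\quad\text{on the event }\{\alpha>t\},\text{ if }\varphi\text{ vanishes on }\{a>t\}. \tag{7}
$$

### Step 2. $\beta=\lambda$

Taking $\varphi=1$ in (6) gives $m(\beta)\le1$, so $\beta\ge\lambda$.

A vertex $v$ with $h(W_v)=0$ never gets a child. Since $a<\lambda$ holds $\rho$-a.e., it follows that almost surely $a(X_n)<\lambda$ for all $n$. Thus $\varphi=(\lambda-a)^+$ agrees with $\lambda-a$ almost everywhere for $\rho$ and for every $\Xi_n$. By (5) and (6),
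$$
\lambda+H-\beta=L(\varphi)\ \ge\ \int\frac{\lambda-a}{\beta-a}\,d\rho=H-(\beta-\lambda)\,m(\beta).
$$
That is, $(\beta-\lambda)(1-m(\beta))\le0$. By (1), this excludes $\beta>\lambda$.

### Step 3. The case $m(\lambda)=1$

Here $\pi_\beta=\pi$ is a probability measure. For $0\le\varphi\le1$, apply (6) to $\varphi$ and to $1-\varphi$:
$$
\pi(\varphi)\le L(\varphi)\le U(\varphi)=1-L(1-\varphi)\le\pi(\varphi).
$$
By linearity, $\Xi_n(\varphi)\to\pi(\varphi)$ for every test function $\varphi$, which is (ii). In particular $L(a)=U(a)$. So $\alpha=\beta=\lambda$ by (5), which is (i).

### Step 4. The case $m(\lambda)<1$

Apply (7) to $\varphi=(t-a)^+$ for every rational $t>0$. Whenever $t<\alpha$, we get from (5) that
$$
t+H-\alpha=U(t-a)\le U(\varphi)\le\int_{\{a<t\}}\frac{t-a}{\alpha-a}\,d\rho\le\rho(a<\alpha).
$$
Letting $t\uparrow\alpha$ gives $\rho(a<\alpha)\ge H=\rho(E)$, so $\alpha\ge\gamma$. But $\gamma=\lambda=\beta$ by (1) and Step 2. Hence $\alpha=\beta=\lambda$, which is (i).

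The bounds (6) and (7) now coincide for every $\varphi\ge0$ that vanishes on some set $\{a>\lambda-\delta\}$. Splitting a signed $\varphi$ into its positive and negative parts gives (ii). ∎

## 4. Proof of (iii)

A vertex leaves its degree class when it gets a child, so the drift of the size of a class has a negative term. To absorb this term we add a constant rate $c$, as in the uniformisation of a Markov chain. The following lemma replaces Cesàro averaging. It is a constant-coefficient relative of [DO, Lemma 3.1].

**Lemma.** *Let $(Y_n)$ be adapted, with increments bounded by a constant, and let $c\ge0$. Almost surely,*
$$
(1+c)\liminf\frac{Y_n}n\ \ge\ \liminf\Big(\mathbb E[Y_{n+1}-Y_n\mid\mathcal F_n]+c\,\frac{Y_n}n\Big).
$$

*Proof.* Put $A_n=\sum_{j<n}\mathbb E[Y_{j+1}-Y_j\mid\mathcal F_j]$, and fix an outcome for which $Y_n=A_n+o(n)$. Take any $b$ such that $(1+c)b$ is less than the right-hand side, and set $y_n=A_n-bn$. For all large $n$,
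$$
y_{n+1}\ge(1-c/n)\,y_n\ge\min(y_n,0).
$$
So $(y_n)$ is bounded below, and $\liminf Y_n/n\ge b$. ∎

Give a vertex with exactly $k$ children the *type* $(x_0,\dots,x_k)$, which lists its own weight and then its children's weights in order of arrival. Its fitness is $S_k$. For a test function $\varphi$ on $E^{k+1}$, let $N_n^k(\varphi)$ be the sum of $\varphi(\text{type})$ over these vertices at time $n$. We prove by induction on $k$ that
$$
\frac{N_n^k(\varphi)}n\longrightarrow\Big\langle\frac{\lambda\,Q_k}{S_k+\lambda}\,\varphi\Big\rangle=\big\langle(Q_k-Q_{k+1})\varphi\big\rangle . \tag{8}
$$

The increments of $N_n^k(\varphi)$ are bounded by $2\|\varphi\|_\infty$, and
$$
\mathbb E[N_{n+1}^k(\varphi)-N_n^k(\varphi)\mid\mathcal F_n]=I_n-\frac{N_n^k(S_k\varphi)}{Z_n},
\qquad
I_n=\begin{cases}\mu(\varphi),&k=0,\\[2pt] N_n^{k-1}(S_{k-1}\bar\varphi)/Z_n,&k\ge1.\end{cases}
$$
Here $\bar\varphi$ is $\varphi$ with its last variable integrated against $\mu$. In both cases $I_n\to\langle Q_k\varphi\rangle$. This is immediate for $k=0$, and it follows from (i) and the induction hypothesis for $k\ge1$.

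Put
$$
c=\frac{\sup S_k}\lambda,\qquad r=\frac{c-S_k/\lambda}{1+c},\qquad \ell(\varphi)=\liminf\frac{N_n^k(\varphi)}n .
$$
Then $0\le r\le c/(1+c)<1$ and $|\ell(\varphi)|\le\|\varphi\|_\infty$. Since $Z_n/n\to\lambda$, the Lemma applied to $Y_n=N_n^k(\varphi)$ gives, for $\varphi$ of any sign,
$$
\ell(\varphi)\ge\frac{\langle Q_k\varphi\rangle}{1+c}+\ell(r\varphi).
$$
Iterate this inequality. The remainder $\ell(r^j\varphi)$ tends to $0$, and $(1+c)(1-r)=1+S_k/\lambda$. Therefore
$$
\ell(\varphi)\ge\sum_{j\ge0}\frac{\langle Q_k\,r^j\varphi\rangle}{1+c}=\Big\langle\frac{\lambda\,Q_k}{S_k+\lambda}\,\varphi\Big\rangle .
$$
The same bound for $-\varphi$ completes the proof of (8).

The proportion of all vertices with weight in $B$ tends to $\mu(B)=\langle Q_0\mathbf 1_B(x_0)\rangle$. Subtract the limits (8) for the degrees $0,\dots,k-1$, with $\varphi=\mathbf 1_B(x_0)$. The sum telescopes and leaves $\langle Q_k\mathbf 1_B(x_0)\rangle$. This proves (iii) and completes the proof of the Theorem. ∎

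## 5. The statements of Fountoulakis and Iyer

This section translates the Theorem into the notation of [FI]. Statements and numbering refer to the arXiv version of January 2021, and $E=[0,w^*]$.

**Non-condensation.** Under (C1) we have $\lambda=\lambda^*$ and $m(\lambda)=1$. Parts (i) and (iii) are their Theorems 1.1 and 1.3. Part (ii) with $\Phi(x,y)=\mathbf 1_A(x)$ is their Theorem 1.5. Applying (ii) to a countable dense subset of $C(E^2)$ shows that, almost surely, $\frac1n\sum_j\delta_{(X_j,W_j)}\to\pi\otimes\mu$ weakly. This is their Theorem 1.2.

**Condensation.** Assume (D1), (D3) and (D4). Truncating $u_\varepsilon$ at $1+\sup g$ changes none of the events in (D4). After this truncation, $\delta_\varepsilon:=\mu(u_\varepsilon)\to0$ by bounded convergence.

The inequality $g(x^*,W)-g(x,W)<u_\varepsilon(W)$ holds almost surely for $x\in\mathcal M_\varepsilon$, and fails almost surely for all other $x$. Taking expectations and using $a(x^*)=g^*$ gives
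$$
\mathcal M_\varepsilon=\{a>g^*-\delta_\varepsilon\}. \tag{9}
$$
Moreover $\delta_\varepsilon>0$, because $\mathcal M_\varepsilon$ is nonempty and $a\le g^*$.

We read "positive measure" in (D4) as $\rho(\mathcal M_\varepsilon)>0$; the remark below shows that this reading is forced. Then (9) gives $\gamma=g^*$, and (D1) gives $\lambda=g^*$ and $m(\lambda)<1$. Parts (i) and (iii) are their Theorems 1.6 and 1.9. By (9), part (ii) and (2) give
$$
\Xi_n(A)\to\pi(A)\quad\text{if }A\cap\mathcal M_\varepsilon=\varnothing\text{ for small }\varepsilon,
\qquad
\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}\Xi_n(\mathcal M_\varepsilon)=1-\pi(E)>0 .
$$
This is their Theorem 1.7.

Suppose also that the closures of the sets $\mathcal M_\varepsilon$ decrease to $\{x^*\}$, and let $\varphi$ be continuous. By compactness, $\varphi-\varphi(x^*)$ is the uniform limit of the functions $(\varphi-\varphi(x^*))\mathbf 1_{\mathcal M_\varepsilon^c}$, to which (ii) applies. Hence
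$$
\Xi_n(\varphi)\to\pi(\varphi)+(1-\pi(E))\,\varphi(x^*).
$$
Using a countable dense set of $\varphi$, we get $\Xi_n\to\pi+(1-\pi(E))\delta_{x^*}$ weakly, almost surely. This is their Corollary 1.8.

**Remark on (D4).** The arXiv version of [FI] writes $\mu(\mathcal M_\varepsilon)>0$, which is equivalent to $\rho(\mathcal M_\varepsilon)>0$ when $h>0$ $\mu$-a.e. The proof of its Lemma 3.1 implicitly uses the latter condition, and that condition is necessary. If $\rho(\mathcal M_\varepsilon)=0$ for some $\varepsilon$, then $\gamma<g^*$ by (9). Condition (D1) and the continuity of $m$ then give $\lambda<g^*$, so $Z_n/n$ does not tend to $g^*$.

For a concrete case, take $\mu$ uniform on $[0,1]$, $g(x,y)=x$, $h=\frac14\mathbf 1_{[0,1/2]}$ and $u_\varepsilon=\varepsilon$. Then $g^*=1$, but $Z_n\le(3n+1)/4$. The Theorem gives the correct limits in these degenerate cases too.
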